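\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Non-amenable groups and primitivity of strongly prime group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable group ring $RG$ of a non-amenable group $G$ is primitive as soon as it is strongly prime, for instance if it is a domain. The same holds for uncountable $G$ when $|R|\leq |G|$ and $G$ has a free subgroup of cardinality $|G|$. It follows that every non-trivial countable $C^*$-simple group has a primitive group algebra over every field. These results contain the criteria of Alexander--Nishinaka and of Flores, and they apply to groups with no non-abelian free subgroup, such as free Burnside groups of large odd exponent. We also determine exactly which group algebras of non-amenable finitely generated linear groups of characteristic zero are primitive.
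\end{abstract}

\maketitle

\section{Introduction}\label{int}

A ring is (right) \emph{primitive} when some irreducible right module over it is faithful. Following Handelman and Lawrence \cite{HL}, a ring $A$ is (right) \emph{strongly prime} when each non-zero ideal of $A$ contains a finite set whose right annihilator in $A$ is zero; we call such a set an \emph{insulator}. Domains, simple rings and prime Goldie rings are strongly prime. Our aim is to show that non-amenability of a group turns strong primeness of its group ring into primitivity.

For a non-trivial polycyclic-by-finite group $G$ and a field $K$, work of Domanov \cite{Dom}, Farkas--Passman \cite{FP} and Roseblade \cite{Ros} shows that $KG$ is primitive precisely when the FC-center $\Delta(G)$ is trivial and $K$ is not algebraic over a finite field. A second line of results begins with Formanek's theorem of 1973 on free products \cite{For}. It was carried to amalgams by Balogun \cite{Bal}, and to ascending HNN extensions of free groups and locally free groups by Nishinaka \cite{Ni07,Ni11}. Alexander and Nishinaka \cite{AN} unified these results by means of the following condition:

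\begin{itemize}
\item[$(\ast)$] Every finite set $M\subseteq G\sm\{1\}$ admits distinct $x_1,x_2,x_3\in G$ such that
$$(x_{i_1}^{-1}g_1x_{i_1})\cdots(x_{i_m}^{-1}g_mx_{i_m})\neq 1$$
whenever $m\geq1$, all $g_l$ lie in $M$, and $i_l\neq i_{l+1}$ for all $l<m$.
\end{itemize}

They proved that if $G$ satisfies $(\ast)$ and has a non-abelian free subgroup of cardinality $|G|$, then $RG$ is primitive whenever $R$ is a field or a domain with $|R|\leq|G|$. (We have stated $(\ast)$ as it is used in their proof. Their introduction lets the $x_i$ depend on $m$, and Proposition~\ref{weak} shows that this weaker condition does not suffice.) The criterion was applied to hyperbolic groups by Solie \cite{Sol}, to acylindrically hyperbolic groups by Abbott and Dahmani \cite{AD}, and to groups with a topologically free extremely proximal action by Flores \cite{Fl1}. The most recent advance known to us is also due to Flores \cite{Fl2}, who in 2026 replaced $(\ast)$ by Ozawa's property PHP \cite{Oz}, and so reached the non-trivial countable linear groups with trivial amenable radical.

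Both criteria require a non-abelian free subgroup, together with a ping-pong condition on $G$. We replace the first requirement, for countable groups, by non-amenability, and the second by strong primeness.

\begin{theorem}\label{main}
Let $G$ be a non-amenable group which is countable or has a free subgroup of cardinality $|G|$, and let $R$ be a ring with $|R|\leq|G|$. If $RG$ is strongly prime, then $RG$ is primitive.
\end{theorem}

None of the hypotheses can be omitted, and ``strongly prime'' cannot be weakened to ``prime''; see Remark~\ref{sharp} and Proposition~\ref{weak}. The theorem of \cite{AN} is a special case, as we check in Section~\ref{cstar}. Recall next that a group is \emph{$C^*$-simple} if its reduced $C^*$-algebra is simple.

\begin{theorem}\label{csimple}
Let $G$ be a non-trivial $C^*$-simple group which is countable or has a free subgroup of cardinality $|G|$. Then $RG$ is primitive for every strongly prime ring $R$ with $|R|\leq|G|$, and $KG$ is primitive for every field $K$.
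\end{theorem}

Groups with PHP are $C^*$-simple (see \cite{Oz} and \cite[Section 3]{Fl2}), so this contains the main theorem of \cite{Fl2}. It also covers the free Burnside groups of finite rank at least two and large odd exponent, which are $C^*$-simple by \cite{OO}. Theorem~\ref{main} applies equally to groups with large amenable normal subgroups, and it gives the following counterpart of the polycyclic classification.

\begin{theorem}\label{linear}
Let $G$ be a finitely generated linear group of characteristic zero which is not virtually solvable, and let $K$ be any field. Then $KG$ is primitive if and only if
\begin{enumerate}[(1)]
\item $G$ has no non-trivial finite normal subgroup, and
\item $\Delta(G)=1$ or $K$ is countable.
\end{enumerate}
\end{theorem}

As in \cite{AN} and \cite{Fl2}, we use Formanek's comaximality method and establish properness by showing that certain multiplications enlarge supports. We depart from those papers in two ways. In Section~\ref{exp}, sums of free generators are replaced by matrices over $\Z G$, which exist for every non-amenable group; this builds on an idea of Bartholdi \cite{Bar}. In Section~\ref{pf}, supports are counted in an orbit of the Furstenberg boundary instead of in $G$. With this way of counting, an insulator automatically yields a linear lower bound. Sections~\ref{cstar} and~\ref{lin} contain the applications.

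Throughout, rings have an identity $1\neq0$, ideals are two-sided unless otherwise stated, and finite sets count as countable. We write $\N$ for the positive integers and $[n]$ for $\{1,\ldots,n\}$. Graphs may have loops and multiple edges.

\section{Expanding families}\label{exp}

In this section we fix a non-amenable group $G$ and an amenable subgroup $H$, and put $Y:=G/H$. We also fix a left $\Z G$-module $A$ with a decomposition into additive subgroups
$$A=\bigoplus_{y\in Y}A_y,\qquad gA_y=A_{gy}\quad(g\in G,\ y\in Y).$$
A column $u\in A^n$ then has components $u_y\in A_y^n$. We set
$$\Sigma(u):=\{y\in Y\mid u_y\neq0\},\qquad \wt(u):=|\Sigma(u)|,$$
and call $\wt(u)$ the \emph{weight} of $u$. Clearly $\wt(u\pm v)\leq\wt(u)+\wt(v)$ and $\Sigma(gu)=g\Sigma(u)$.

\begin{definition}
Let $c>0$. A family $(\beta_i)_{i\in\Lambda}$ in $\Mat_n(\Z G)$ is \emph{$c$-expanding} if
$$\wt\Big(\sum_{i\in\Lambda}\beta_iu_i\Big)\geq c\sum_{i\in\Lambda}\wt(u_i)$$
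for all $u_i\in A^n$, of which only finitely many are non-zero.
\end{definition}

\begin{theorem}\label{expand}
Let $\Lambda$ be a non-empty set, and assume that $\Lambda$ is countable or that $G$ has a free subgroup of rank $|\Lambda|$. Then for each $c>0$ there are $n\in\N$ and a $c$-expanding family in $\Mat_n(\Z G)$ indexed by $\Lambda$.
\end{theorem}

The proof rests on three lemmas. The first supplies integer matrices which are in general position over every abelian group at once. The use of cyclotomic units for this purpose is known from secret sharing \cite{DF}.

\begin{lemma}\label{vander}
Let $d,k\in\N$ with $d\leq k$. There are $e\in\N$ and integer matrices $P_1,\ldots,P_k$ of size $de\times e$ and $Q_1,\ldots,Q_k$ of size $e\times de$ with the following properties for every abelian group $Z$.
\begin{enumerate}[(1)]
\item If $J\subseteq[k]$ with $|J|\leq d$, and $z_j\in Z^e$ $(j\in J)$ are not all zero, then $\sum_{j\in J}P_jz_j\neq0$.
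\item If $0\neq z\in Z^{de}$, then $Q_jz=0$ for fewer than $d$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a prime $q>k$ and a primitive complex $q$th root of unity $\zeta$, and put $\xi_j:=1+\zeta+\cdots+\zeta^{j-1}$ for $j\in[k]$. For $j<l$, the difference
$$\xi_l-\xi_j=\zeta^j\,\frac{1-\zeta^{l-j}}{1-\zeta}$$
is a unit of $\Z[\zeta]$, because $\zeta$ is a power of $\zeta^{l-j}$. So the Vandermonde matrix of any $d$ of the $\xi_j$ is invertible over $\Z[\zeta]$, as is its transpose.

Let $e:=q-1$, and view $\Z[\zeta]$ as a subring of $\Mat_e(\Z)$ through its regular representation. Let $P_j$ be the block column and $Q_j$ the block row with entries $1,\xi_j,\ldots,\xi_j^{d-1}$. Any $d$ of the $P_j$ placed side by side form a matrix in $\mathrm{GL}_{de}(\Z)$, and so do any $d$ of the $Q_j$ placed one above another. These matrices act injectively on $Z^{de}$, which gives (1) and (2).
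\end{proof}

Bartholdi \cite{Bar} used coefficients in general position to construct, for a non-amenable group, injective maps from a free module over a group algebra to one of smaller rank. We need a quantitative form of this. The count below is of the kind used for expander codes \cite{SS}.

\begin{lemma}\label{pair}
For some $n\in\N$ there is a $2$-expanding pair $(\beta_1,\beta_2)$ in $\Mat_n(\Z G)$.
\end{lemma}

\begin{proof}
By Kesten's criterion, there is a finite set $S\subseteq G$ such that $|S|^{-1}\sum_{s\in S}s$ has norm less than $1$ on $\ell^2(G)$. Since $H$ is amenable, the permutation representation $\lambda$ of $G$ on $\ell^2(Y)$ is weakly contained in the regular representation, so the norm on $\ell^2(Y)$ is also less than $1$ (see \cite[Appendices F and G]{BHV} for both facts). Multiplying out a high power of this average and listing each term four times, we get $d\in\N$ and $s_1,\ldots,s_{4d}\in G$, with repetitions, such that
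\begin{equation}\label{kesten}
\Big\|\sum_{j=1}^{4d}\lambda(s_j)\Big\|\leq\frac d2.
\end{equation}
Apply Lemma~\ref{vander} with $k=8d$, and index the resulting matrices by the pairs $(i,j)\in[2]\times[4d]$. Put $n:=de$ and
$$\beta_i:=\sum_{j=1}^{4d}P_{ij}Q_{ij}\,s_j\qquad(i\in[2]).$$

Let $u_1,u_2\in A^n$ and $m:=\wt(u_1)+\wt(u_2)$. Form a bipartite graph $\mathcal G$ whose left vertices are the $m$ pairs $(i,y)$ with $y\in\Sigma(u_i)$, and whose right vertices are the points of $Y$. For each $j\in[4d]$, join $(i,y)$ to $s_jy$ by an edge, to which we give the \emph{type} $(i,j)$ and the \emph{label} $Q_{ij}s_j(u_i)_y\in A_{s_jy}^e$. The component of $\beta_1u_1+\beta_2u_2$ at $z\in Y$ is the sum, over the edges at $z$, of $P_{ij}$ applied to the label, where $(i,j)$ is the type. Distinct edges at $z$ have distinct types, since $y=s_j^{-1}z$. By Lemma~\ref{vander}(1), this component is therefore non-zero if $\deg z\leq d$ and some edge at $z$ has a non-zero label. Call such a vertex $z$ \emph{good}.

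The graph has $4dm$ edges. By Lemma~\ref{vander}(2), and since $Q_{ij}$ commutes with $s_j$, at most $dm$ of them have label zero. Let $\chi$ be the sum of the characteristic functions of $\Sigma(u_1)$ and $\Sigma(u_2)$, so that $\|\chi\|^2\leq2m$. The degree function on $Y$ is $\sum_j\lambda(s_j)\chi$, and (\ref{kesten}) gives
$$\sum_{z\in Y,\ \deg z>d}\deg z\leq\frac1d\sum_{z\in Y}(\deg z)^2\leq\frac1d\cdot\frac{d^2}{4}\cdot2m\leq dm.$$
Hence at least $2dm$ edges have a non-zero label and a right end of degree at most $d$. These ends are good, and there are at least $2m$ of them.
\end{proof}

The third lemma is needed only for uncountable $\Lambda$. It adapts the estimate for sums of free generators in \cite[Section 3]{AN} to an action which need not be free.

\begin{lemma}\label{free}
If $x_{ij}$ $(i\in\Lambda,\ j\in[4])$ form a basis of a free subgroup $F$ of $G$, then the elements $\beta_i:=x_{i1}+x_{i2}+x_{i3}+x_{i4}$ of $\Z G$ form a $2$-expanding family.
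\end{lemma}

\begin{proof}
Let $\mathcal S$ be the Schreier graph of $F$ on $Y$, with one edge from $y$ to $x_{ij}y$ for each triple $(i,j,y)$. The fundamental group of a component of $\mathcal S$ is a point stabilizer in $F$. This is free and amenable, hence of rank at most one. So a finite connected subgraph of $\mathcal S$ has at most as many edges as vertices.

Given $u_i\in A$, almost all zero, let $m:=\sum_i\wt(u_i)$. Let $\mathcal G$ be the bipartite graph in which each pair $(i,y)$ with $y\in\Sigma(u_i)$ is joined to $x_{ij}y\in Y$ by one edge for each $j\in[4]$, isolated vertices being discarded. Sending $(i,y)$ to $y$ and fixing the right vertices gives a map $\mathcal G\to\mathcal S$ which is injective on edges. A component of $\mathcal G$ has as many edges as its image and at least as many vertices. Thus $\mathcal G$ has at most as many edges as vertices.

Suppose that $r_1$ right vertices have degree one and $r_2$ have larger degree. Then
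$$r_1+2r_2\leq4m\leq m+r_1+r_2,$$
and so $r_1=2(r_1+r_2)-(r_1+2r_2)\geq2m$. Each right vertex of degree one lies in $\Sigma(\sum_i\beta_iu_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expand}]
We first find a $2$-expanding family. For uncountable $\Lambda$ it is given by Lemma~\ref{free}. For countable $\Lambda$ it is enough to treat $\Lambda=\N$. Take $\beta_1,\beta_2$ from Lemma~\ref{pair} and put $\gamma_i:=\beta_1^{i-1}\beta_2$. Since
$$\sum_{i=1}^{l}\gamma_iu_i=\beta_2u_1+\beta_1\sum_{i=2}^{l}\gamma_{i-1}u_i,$$
induction on $l$ shows that $(\gamma_i)_{i\in\N}$ is $2$-expanding. Finally, if $(\gamma_i)_{i\in\Lambda}$ is $2$-expanding and $\gamma$ is one of its members, then $(\gamma^t\gamma_i)_{i\in\Lambda}$ is $2^{t+1}$-expanding for every $t\in\N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

We begin with two lemmas from the literature. The first concerns the Furstenberg boundary of a discrete group $G$, that is, the universal minimal strongly proximal compact Hausdorff $G$-space.

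\begin{lemma}[{\cite{KK}; \cite[Sections 2 and 3]{BKKO}}]\label{bdry}
Let $X$ be the Furstenberg boundary of a group $G$.
\begin{enumerate}[(1)]
\item The stabilizer of each point of $X$ is amenable.
\item The set of fixed points of each element of $G$ is open in $X$.
\item For each non-empty open $U\subseteq X$ and each $\delta>0$, there is a finite set $B\subseteq G$ such that every Radon probability measure $\nu$ on $X$ satisfies $\nu(b^{-1}U)>1-\delta$ for some $b\in B$.
\item $G$ is $C^*$-simple if and only if it acts freely on $X$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{classical}
Let $G$ be a group and $K$ a field.
\begin{enumerate}[(1)]
\item {\rm(Connell; see \cite[Chapter 4]{Ps77})} $KG$ is prime if and only if $G$ has no non-trivial finite normal subgroup, if and only if $\Delta(G)$ is torsion-free abelian.
\item {\rm(\cite[Theorem 2]{Ps73})} If $\Delta(G)=1$ and $kG$ is primitive for a subfield $k$ of $K$, then $KG$ is primitive.
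\end{enumerate}
\end{lemma}

Now let $G$ be a group, $R$ a ring and $A:=RG$. Fix a point $x$ of the Furstenberg boundary $X$, let $H$ be its stabilizer, and identify $Y=G/H$ with the orbit $Gx\subseteq X$. We define $\Sigma$ and $\wt$ as in Section~\ref{exp}, using
$$A_y:=\bigoplus_{g\in G,\ gx=y}Rg\qquad(y\in Y).$$
Thus $\wt(u)$ is the number of left cosets of $H$ which meet the support of some entry of $u$. Let $\pi:A\to RH$ be the map which deletes the terms outside $H$. It is a homomorphism of $RH$-bimodules, so it takes ideals to ideals. If $T$ is a left transversal for $H$ in $G$, then
\begin{equation}\label{cosets}
a=\sum_{t\in T}t\,\pi(t^{-1}a)\qquad(a\in A).
\end{equation}

The next lemma is the reason for measuring supports in the boundary. The device of moving most of a measure into a set of fixed points comes from \cite[Section 3]{BKKO}.

\begin{lemma}\label{key}
For an ideal $I$ of $A$, the following are equivalent.
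\begin{enumerate}[(1)]
\item $I$ contains an insulator of $A$.
\item $\pi(I)$ contains an insulator of $RH$.
\item There is a finite set $D\subseteq I$ such that $\sum_{a\in D}\wt(au)\geq\frac12\wt(u)$ for all $n\in\N$ and $u\in A^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set $D$ as in (3) is an insulator, so (3) implies (1). Let $E\subseteq I$ be an insulator. The set $\{\pi(t^{-1}a)\mid t\in T,\ a\in E\}$ is a finite subset of $\pi(I)$, and its right annihilator is zero by (\ref{cosets}). So (1) implies (2).

Assume (2), and choose a finite $E\subseteq I$ such that $\pi(E)$ is an insulator of $RH$. As $A^n$ is a free left $RH$-module,
\begin{equation}\label{fibre}
\pi(E)v\neq\{0\}\qquad\text{for all }0\neq v\in A^n.
\end{equation}
Let $F\subseteq G$ be the union of the supports of the elements of $E$. By Lemma~\ref{bdry}(2) and the Hausdorff property, $x$ has an open neighborhood $U$ such that each $f\in F\cap H$ fixes $U$ pointwise, while $fU\cap U=\emptyset$ for each $f\in F\sm H$.

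We claim that, for $v\in A^n$ and $S:=\Sigma(v)$,
\begin{equation}\label{local}
\sum_{a\in E}\wt(av)\geq|S|-(|F|+1)\,|S\sm U|.
\end{equation}
Consider a point $y\in S\cap U$ which is not in $F(S\sm U)$. If $f\in F\cap H$, then $f^{-1}y=y$. If $f\in F\sm H$, then $f^{-1}y$ lies neither in $U$ nor in $S\sm U$, so $v_{f^{-1}y}=0$. Hence, for $a=\sum_{f\in F}\alpha_ff\in E$,
$$(av)_y=\sum_{f\in F}\alpha_ff\,v_{f^{-1}y}=\pi(a)v_y.$$
By (\ref{fibre}), this is non-zero for some $a\in E$. There are at least $|S\cap U|-|F|\,|S\sm U|$ such points $y$, which proves (\ref{local}).

Take $B$ from Lemma~\ref{bdry}(3) for this $U$ and $\delta:=1/(2|F|+2)$, and put $D:=EB\subseteq I$. Let $0\neq u\in A^n$. Applying the property of $B$ to the uniform measure on $\Sigma(u)$, we find $b\in B$ such that $S:=\Sigma(bu)=b\Sigma(u)$ satisfies $|S\sm U|<\delta|S|$. Then (\ref{local}) gives
$$\sum_{a\in D}\wt(au)\geq\sum_{a\in E}\wt(abu)\geq\tfrac12|S|=\tfrac12\wt(u),$$
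and (3) follows.
\end{proof}

We can now carry out Formanek's construction \cite{For}, in a free module of finite rank in place of the ring itself.

\begin{proposition}\label{module}
Let $G$ be non-amenable, and let $I_i$ $(i\in\Lambda)$ be a non-empty family of ideals of $A=RG$, each containing an insulator. Assume that $\Lambda$ is countable or that $G$ has a free subgroup of rank $|\Lambda|$. Then there is an irreducible right $A$-module $V$ with $VI_i=V$ for all $i\in\Lambda$.
\end{proposition}

\begin{proof}
Choose $D_i\subseteq I_i$ as in Lemma~\ref{key}(3). The set of pairs $(i,a)$ with $i\in\Lambda$ and $a\in D_i$ is countable or has cardinality $|\Lambda|$. Since $H$ is amenable by Lemma~\ref{bdry}(1), Theorem~\ref{expand} provides $n$ and a $6$-expanding family $(\beta_{i,a})$ in $\Mat_n(\Z G)$ indexed by these pairs. Put
$$\varepsilon_i:=\sum_{a\in D_i}\beta_{i,a}\,a\in\Mat_n(I_i),\qquad \rho:=\sum_{i\in\Lambda}(1+\varepsilon_i)A^n.$$
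Then $\rho$ is a submodule of the right $A$-module $A^n$. For $u_i\in A^n$, almost all zero, we have
\begin{align*}
\wt\Big(\sum_i(1+\varepsilon_i)u_i\Big)
&\geq\wt\Big(\sum_i\sum_{a\in D_i}\beta_{i,a}(au_i)\Big)-\sum_i\wt(u_i)\\
&\geq6\sum_i\sum_{a\in D_i}\wt(au_i)-\sum_i\wt(u_i)\\
&\geq2\sum_i\wt(u_i).
\end{align*}
So $\rho$ has no element of weight one. The standard basis vectors have weight one, and hence $\rho\neq A^n$.

As $A^n$ is finitely generated, $\rho$ lies in a maximal submodule $\rho'$. Let $V:=A^n/\rho'$. Each $u\in A^n$ is congruent modulo $\rho'$ to $-\varepsilon_iu$, which belongs to $A^nI_i$. Therefore $VI_i=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $G$ is infinite and $|R|\leq|G|$, so $\Lambda:=A\sm\{0\}$ has cardinality $|G|$. The rank of an uncountable free group equals its cardinality. Thus Proposition~\ref{module} applies to the ideals $AaA$ $(a\in\Lambda)$, each of which contains an insulator by hypothesis. The resulting irreducible module $V$ satisfies $VaA=V$, and so $Va\neq0$, for every $a\neq0$. Hence it is faithful.
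\end{proof}

Applied to a single ideal, Proposition~\ref{module} involves no condition on cardinalities. Since the Jacobson radical annihilates every irreducible module, we obtain:

\begin{corollary}\label{radical}
If $G$ is any non-amenable group and $R$ is any ring, then every finite subset of the Jacobson radical of $RG$ has a non-zero right annihilator. In particular, $RG$ is semiprimitive if it is strongly prime.
\end{corollary}

Over fields, the effect of the size of the coefficient ring can be described exactly.

\begin{corollary}\label{fields}
Let $G$ be as in Theorem~\ref{main}, and let $K$ be a field such that $KG$ is strongly prime. Then $KG$ is primitive if and only if $|K|\leq|G|$ or $\Delta(G)=1$.
\end{corollary}

\begin{proof}
If $|K|\leq|G|$, then Theorem~\ref{main} applies. Suppose that $\Delta(G)=1$, and let $k$ be the prime field of $K$. If $I$ is a non-zero ideal of $kG$, then the ideal $KI$ of $KG$ contains an insulator. This lies in the $K$-span of a finite subset of $I$, and that subset is an insulator of $kG$. So $kG$ is strongly prime, hence primitive, and $KG$ is primitive by Lemma~\ref{classical}(2).

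The converse is known (see \cite[Chapter 9]{Ps77}), and we recall the argument. Suppose that $V$ is a faithful irreducible $KG$-module, that $|K|>|G|$, and that $c$ is the sum of a finite conjugacy class other than $\{1\}$. Each $c-\alpha$ with $\alpha\in K$ is central and non-zero, so it acts bijectively on $V$. Fix $0\neq v\in V$. Since $\dim_KV\leq|G|$, the vectors $v(c-\alpha)^{-1}$ are linearly dependent, and clearing denominators gives $vf(c)=0$ for a non-zero polynomial $f$. As $f(c)$ is central, $f(c)=0$. But $\Delta(G)$ is torsion-free abelian by Lemma~\ref{classical}(1), so it can be ordered with the largest element of $\Supp(c)$ greater than $1$. Comparing largest terms gives $f(c)\neq0$, a contradiction.
\end{proof}

\begin{remark}\label{sharp}
Non-amenability cannot be dropped from Theorem~\ref{main}, even if $\Delta(G)=1$. For $G=\Z^2\rtimes\Z$ defined by a hyperbolic matrix and $K$ finite, $KG$ is a domain, and it is not primitive by the polycyclic classification.

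Nor can either condition on cardinalities be dropped. Let $F$ be free of rank two, $Z$ free abelian of rank $\aleph_1$, and $R:=\mathbb{Q}Z$. Then $RF=\mathbb{Q}[Z\times F]$ is a domain. A faithful irreducible module would be countably generated over $R$, and would be a vector space over the field of fractions $L$ of $R$. Its quotient $L$ would then be a countably generated $R$-module. This is impossible, since $R$ is a unique factorization domain with uncountably many non-associate primes.
\end{remark}

\section{$C^*$-simple groups and the condition $(\ast)$}\label{cstar}

In this section we verify strong primeness for $C^*$-simple groups and for groups satisfying $(\ast)$. We keep the notation $H$ and $\pi$ of Section~\ref{pf}.

\begin{lemma}\label{sp}
The ring $RG$ is strongly prime in each of the following cases.
\begin{enumerate}[(1)]
\item $G$ is $C^*$-simple and $R$ is strongly prime.
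\item $G$ satisfies $(\ast)$ and $R$ is a domain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Here $H=1$ by Lemma~\ref{bdry}(4). If $I$ is a non-zero ideal of $RG$, then $\pi(I)$ is a non-zero ideal of $R$ by (\ref{cosets}), so it contains an insulator of $R$. By Lemma~\ref{key}, $I$ contains an insulator of $RG$.

(2): This is implicit in \cite[Section 3]{AN}; we give a short version of the alternating cycle argument used there. Let $0\neq a\in RG$ have support $F$, and take $x_1,x_2$ from $(\ast)$ for $M:=F^{-1}F\sm\{1\}$. We show that $\{ax_1,ax_2\}$ is an insulator. Suppose that $ax_1u=ax_2u=0$ with $u\neq0$, and let $f\in F$, $i\in[2]$ and $h\in\Supp(u)$. Since $R$ is a domain, the term $fx_ih$ of $ax_iu$ has to be cancelled, so $fx_ih=f'x_ih'$ for some $f'\in F\sm\{f\}$ and $h'\in\Supp(u)$. Thus $h'\in x_i^{-1}Mx_ih$. Taking $i=1$ and $i=2$ alternately, we obtain an infinite sequence in the finite set $\Supp(u)$. Two of its terms coincide, and this gives a relation forbidden by $(\ast)$.
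\end{proof}

Condition $(\ast)$ forces $\Delta(G)=1$ (see \cite{AN}, or the end of the proof of Proposition~\ref{weak}). So Lemma~\ref{sp}(2), Theorem~\ref{main} and Corollary~\ref{fields} recover both assertions of the theorem of Alexander and Nishinaka.

\begin{proof}[Proof of Theorem~\ref{csimple}]
A non-trivial $C^*$-simple group has no non-trivial amenable normal subgroup \cite[Theorem 1.3]{BKKO}. In particular $G$ is non-amenable and $\Delta(G)=1$. In view of Lemma~\ref{sp}(1), the two assertions follow from Theorem~\ref{main} and Corollary~\ref{fields}, respectively.
\end{proof}

By Corollary~\ref{radical}, the group algebras of a $C^*$-simple group of arbitrary cardinality are at least semiprimitive. We do not know whether Theorem~\ref{csimple} holds for all uncountable $C^*$-simple groups, or for all non-trivial countable groups with trivial amenable radical.

Let $(\ast')$ be the condition obtained from $(\ast)$ by allowing $x_1,x_2,x_3$ to depend on $m$ as well as on $M$. Flores \cite[Section 2]{Fl1} observed that \cite[Theorem 1.1]{AN} is stated with $(\ast')$ but proved with $(\ast)$, and left the statement with $(\ast')$ undecided. It is false in positive characteristic, by an example which also shows that primeness is not enough in Theorem~\ref{main}. For related constructions of groups without mixed identities, compare \cite[Section 5]{HO}.

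\begin{proposition}\label{weak}
For each prime $p$ there is a countable group $G$ which satisfies $(\ast')$ and has a non-abelian free subgroup, such that $KG$ is prime but not semiprimitive for every field $K$ of characteristic $p$.
\end{proposition}

\begin{proof}
Let $F$ be free of rank two. We construct groups $G_k=F\times P_k$, where $P_k$ is a finite $p$-group and $P_0=1$, together with embeddings $G_k\to G_{k+1}$ which commute with the projections onto $F$.

Suppose that we are given $G_k$, a finite set $M\subseteq G_k\sm\{1\}$ and $m\in\N$. Let $L$ be the free product of $G_k$ with the free group on $x_1,x_2,x_3$. Let $W\subseteq L$ consist of the elements $x_i^{-1}x_j$ with $i\neq j$ and of the products of $m$ factors displayed in $(\ast)$. Then $W$ is finite and $1\notin W$. Free groups are residually finite $p$-groups, and this property is preserved by direct products and by free products \cite{Gru}. So there is a homomorphism $\theta$ from $L$ to a finite $p$-group $Q$ with $1\notin\theta(W)$. Put $G_{k+1}:=G_k\times Q$, and embed $G_k$ by $g\mapsto(g,\theta(g))$. The three elements $(1,\theta(x_i))$ then meet the requirement of $(\ast')$ for the pair $(M,m)$.

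Each $G_k$ gives rise to only countably many pairs $(M,m)$, so by a diagonal enumeration we may treat every pair at some stage. The direct limit $G$ satisfies $(\ast')$ and contains $G_0=F$. The kernel of the induced map $KG\to KF$ meets $KG_k=KF\otimes_KKP_k$ in $KF\otimes_K\omega_k$, where $\omega_k$ is the augmentation ideal of $KP_k$. This ideal is nilpotent, and it is non-zero for $k\geq1$. Thus $KG$ has a non-zero nil ideal, and it is not semiprimitive.

Finally, suppose that $1\neq g\in\Delta(G)$, and apply $(\ast')$ with $m=2$ to the finite set $M$ of conjugates of $g^{\pm1}$. Then $g':=x_2x_1^{-1}g^{-1}x_1x_2^{-1}$ lies in $M$, and $(x_1^{-1}gx_1)(x_2^{-1}g'x_2)=1$, a contradiction. So $\Delta(G)=1$, and $KG$ is prime by Lemma~\ref{classical}(1).
\end{proof}

\section{Primitivity of group algebras of linear groups}\label{lin}

Theorem~\ref{main} applies directly when $RG$ is a domain. For example, $RG$ is primitive for every countable domain $R$ and every countable non-amenable left-orderable group $G$. The group ring need not be known to be a domain, however, because Lemma~\ref{key} reduces strong primeness to a question about one amenable subgroup. We use this to prove a statement more general than Theorem~\ref{linear}.

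\begin{theorem}\label{tits}
Let $G$ be a countable non-amenable group in which every amenable subgroup has a torsion-free elementary amenable subgroup of finite index, and let $K$ be a field. Then $KG$ is primitive if and only if conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{linear} hold.
\end{theorem}

We need the following result of Kropholler, Linnell and Moody.

\begin{lemma}[\cite{KLM}]\label{klm}
The group algebra of a torsion-free elementary amenable group over any field embeds in a division ring.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tits}]
Primitive rings are prime, so condition (1) is necessary by Lemma~\ref{classical}(1). Assume that it holds, so that $KG$ is prime. By Corollary~\ref{fields}, it remains to prove that $KG$ is strongly prime.

The stabilizer $H$ is amenable, so it has a torsion-free elementary amenable subgroup $H_0$ of some finite index $r$. Let $L$ be a division ring containing $KH_0$, as in Lemma~\ref{klm}. Since $KH$ is a free right $KH_0$-module of rank $r$, left multiplication embeds $KH$ in $\Mat_r(KH_0)\subseteq\Mat_r(L)$.

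Let $I$ be a non-zero ideal of $KG$. The ring $\Mat_r(L)$ is left noetherian, so its left ideal generated by $\pi(I)$ is generated by a finite set $E\subseteq\pi(I)$. Suppose that $u\in KH$ and $Eu=0$. Then $\pi(I)u=0$, and (\ref{cosets}) gives $Iu=0$. As $KG$ is prime, $u=0$. Thus $E$ is an insulator of $KH$, and $I$ contains an insulator of $KG$ by Lemma~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
By the Tits alternative in characteristic zero \cite{Tits}, each subgroup of $G$ is virtually solvable or contains a non-abelian free group. So $G$ is non-amenable, and its amenable subgroups are virtually solvable. By Selberg's lemma, $G$ has a torsion-free subgroup of finite index. Hence Theorem~\ref{tits} applies.
\end{proof}

For instance, $\Z^d\rtimes\mathrm{SL}_d(\Z)$ with $d\geq2$ has trivial FC-center, so its group algebra is primitive over every field, although its amenable radical is infinite.

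\end{document}
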